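\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Toeplitz decomposition in odd order]{Every matrix of odd order $n$ is a product of $(n+3)/2$ Toeplitz matrices, and this is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for every odd $n\ge3$, the smallest $r$ such that all $n\times n$ matrices are products of $r$ Toeplitz matrices is exactly $(n+3)/2$. This holds over both the real and the complex numbers, and also for Hankel factors. Ye and Lim conjectured that $\lfloor n/2\rfloor+1$ factors always suffice, so their conjecture fails in every odd order $n\ge 3$, and always by exactly one factor. An explicit counterexample is $\diag(1,2,4,\dots,2^{n-1})$. For even $n$, we show that every real or complex matrix is a product of $n/2+2$ Toeplitz matrices over the same field, and that a generic one is a product of $n/2+1$.
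\end{abstract}
\maketitle

A Toeplitz matrix is one whose $(i,j)$ entry depends only on $i-j$, and a Hankel matrix is one whose $(i,j)$ entry depends only on $i+j$. A Toeplitz linear system can be solved in $O(n\log^2n)$ operations \cite{BA}. Hence a \emph{Toeplitz decomposition}
\[
A=T_1T_2\cdots T_r
\]
reduces the cost of a linear system in $A$ to $O(rn\log^2n)$, and one would like to know how small $r$ can be. For $\F=\R$ or $\C$, let $r_n(\F)$ be the least $r$ such that every $A\in\F^{n\times n}$ is a product of $r$ Toeplitz matrices over $\F$.

Ye and Lim \cite{YL} introduced these decompositions. They showed that a generic complex matrix needs exactly $\lfloor n/2\rfloor+1$ factors and that $r_n(\C)\le2n+5$, and they conjectured that $r_n(\C)=\lfloor n/2\rfloor+1$. Garc\'ia-Marco, M\'arquez-Corbella, and Seco \cite{GMS} used Gr\"obner bases to find counterexamples for $n=3$, and proved that $3\le r_3(\C)\le4$ and $3\le r_4(\C)\le9$. Ju and Kim \cite{JK} studied the Zariski closure of the set of products of $r$ factors and obtained lower bounds from displacement rank. Bounds that hold on the closure cannot exceed the generic value. To our knowledge, no counterexample to the conjecture has been published for $n>3$, and no exact value of $r_n$ for $n>2$.

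\begin{main}
Let $\F=\R$ or $\C$. If $n\ge3$ is odd, then
\[
r_n(\F)=\frac{n+3}{2}.
\]
If $n$ is even, then $n/2+1\le r_n(\F)\le n/2+2$, and a generic matrix in $\F^{n\times n}$ is a product of $n/2+1$ Toeplitz matrices over $\F$.
\end{main}

We do not decide between the two values for even $n$.

The lower bound for odd $n$ comes from a determinant and is proved in Section~\ref{sec:why}. The upper bound comes from elimination. The elimination algorithm in \cite{YL} spends two Toeplitz matrices and a permutation on each column. We show in Section~\ref{sec:generic} that in a Fourier basis, and in a suitable limit, one Toeplitz matrix can eliminate two columns, provided that certain quantities are nonzero. In Sections~\ref{sec:arbitrary} and~\ref{sec:exceptional} we arrange this nonvanishing for every matrix. For odd $n$ there is no factor to spare for this purpose, so the factor that provides general position must also take part in the elimination.

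Throughout, $n\ge2$ and $k=\lfloor n/2\rfloor$.

\section{Why one more factor}\label{sec:why}

We combine displacement rank \cite{KKM,JK} with the symmetry of a Toeplitz matrix about its antidiagonal. The obstruction resembles the one found by Dieudonn\'e \cite{D} for products of transvections.

\begin{theorem}\label{thm:lower}
Let $n=2k+1\ge3$ and let $\gamma\ne0,\pm1$ be an element of any field. Then $D=\diag(1,\gamma,\dots,\gamma^{n-1})$ is not a product of $k+1$ or fewer Toeplitz matrices.
\end{theorem}

\begin{proof}
For $\varphi\ne0$, define $Z_\varphi$ by $Z_\varphi e_j=e_{j+1}$ for $j<n$ and $Z_\varphi e_n=\varphi e_1$. If $T$ is Toeplitz, then $Z_\varphi T-TZ_\psi$ vanishes outside the first row and last column, so it has rank at most two. By telescoping, $\rank(Z_\varphi B-BZ_\psi)\le2k<n$ whenever $B$ is a product of $k$ Toeplitz matrices.

Suppose that $D=TB$ with $T$ and $B$ of these forms. Since $DZ_{\gamma^n\varphi}=\gamma Z_\varphi D$, we have
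\[
Z_\psi B-BZ_{\gamma^n\varphi}=T^{-1}(TZ_\psi-\gamma Z_\varphi T)B.
\]
Thus $TZ_\psi-\gamma Z_\varphi T$ is singular for all nonzero $\varphi,\psi$. Reflection in the antidiagonal reverses products and fixes $T$, $Z_\varphi$, and $Z_\psi$. Applying it and exchanging $\varphi$ with $\psi$, we see that $Z_\varphi T-\gamma TZ_\psi$ is also singular. Therefore
\[
M=T^{-1}Z_\varphi^{-1}TZ_\psi
\]
has both $\gamma$ and $\gamma^{-1}$ as eigenvalues. These are distinct and different from $1$. As $\rank(M-I)\le2$, all other eigenvalues equal $1$, and $\det M=1$. But $\det M=\psi/\varphi$, and we may take $\psi\ne\varphi$. The case of fewer factors follows because $I$ is Toeplitz.
\end{proof}

\section{Loewner matrices}\label{sec:loewner}

We identify $\C^n$ with the space $\cP$ of polynomials of degree less than $n$. Put
\[
K_y(x)=\frac{x^n-y^n}{x-y},\qquad A(x,y)=(AK_y)(x).
\]
The polynomial $A(x,y)$ has degree less than $n$ in each variable and determines the matrix $A$.

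Let $\theta=e^{2\pi i/n}$ and let $\omega\ne0$ be real. The \emph{nodes} are the $n$ numbers $\omega\theta^j$ if $n$ is odd, and $\omega\theta^{j+1/2}$ if $n$ is even. They form $k$ conjugate pairs, together with one real node $s=\omega$ when $n$ is odd. From now on the coordinates of $f\in\cP$ are its values at the nodes, and vectors and matrices are indexed by the nodes themselves. The unit vectors are $e_l=\delta(l)K_l$, where $\delta(l)=1/(nl^{n-1})$. Products and quotients of vectors are entrywise, $\one$ is the vector of ones, $\Delta=\diag(\delta)$, and $\Omega$ is the diagonal matrix of the nodes. Thus the commutator $[\Omega,E]$ has entries $(t-l)E_{tl}$. We write $f[t,l]$ and $f[t,l,m]$ for divided differences, and $\propto$ for equality up to a nonzero factor.

A \emph{Loewner matrix} of a vector $u$ is a matrix $L$ with $L_{tl}=u[t,l]$ for $t\ne l$ and an arbitrary diagonal. Examples are diagonal matrices and the matrices $vv^\tp$ with $v(t)=1/(t-w)$. The next lemma is classical \cite{F,GKO}.

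\begin{lemma}\label{lem:loewner}
In these coordinates, the Toeplitz matrices are exactly the matrices $L\Delta$ with $L$ Loewner.
\end{lemma}

\begin{proof}
Toeplitz matrices are the maps $(Tf)(y)=\tau(K_yf)$, with $\tau$ a linear functional on polynomials. The $(t,l)$ entry of $T$ is $\tau(K_tK_l)\delta(l)$. If $\Phi=\prod_t(x-t)$, then $(t-l)K_tK_l=\Phi K_t-\Phi K_l$. This gives one inclusion, and both spaces have dimension $2n-1$.
\end{proof}

An \emph{arc} is a set of the form $\{x,x\theta,\dots,x\theta^{m-1}\}$.

\begin{lemma}\label{lem:arc}
If $f_1,\dots,f_m\in\cP$ are linearly independent, then $\det(f_i(x\theta^{j-1}))_{i,j=1}^m$ is a nonzero polynomial in $x$.
\end{lemma}

\begin{proof}
We may assume that the $f_i$ have distinct degrees. The leading coefficient is then a nonzero multiple of the Vandermonde determinant of the distinct numbers $\theta^{\deg f_i}$.
\end{proof}

The following lemma turns approximate decompositions into exact ones.

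\begin{lemma}\label{lem:brouwer}
Let $\Phi_\eps$ be continuous maps from a closed ball with center $x_0\in\R^m$ to $\R^m$, converging uniformly to the identity as $\eps\to0$. Then $x_0$ is in the image of $\Phi_\eps$ for small $\eps$.
\end{lemma}

\begin{proof}
Apply Brouwer's fixed point theorem to $x\mapsto x_0+x-\Phi_\eps(x)$.
\end{proof}

We treat the two fields together. A vector is \emph{real} if $f(\bar t)=\overline{f(t)}$, and likewise for matrices. This is the usual notion in the original basis. Our constructions commute with this conjugation, so real data and real $\eps$ produce real factors. Parameters will be chosen \emph{generically}, i.e., in a nonempty Zariski open subset of a vector space defined over $\R$. Such a set always has real points, and we may use complex points to show that it is nonempty. Finitely many generic conditions may be checked one at a time.

\section{Toeplitz decomposition of generic matrices}\label{sec:generic}

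Let $W_1,\dots,W_r$ be disjoint sets of nodes, called \emph{windows}. Put $W_0=\varnothing$ and $S_i=W_1\cup\dots\cup W_i$. Let $E_i$ be a matrix that agrees with $I$ outside the columns $W_i$, and write $X_i=[\Omega,E_i]$. We call $E_1,\dots,E_r$ a \emph{chain} if there are vectors $d_0=\one$ and $d_i,u_i,a_i,b_i,g_i$ such that:
\begin{itemize}
\item $d_i$ vanishes exactly on $W_i$;
\item $a_i,b_i,g_i$ are supported on $W_i$, the vector $a_i$ has no zero on $W_i$, and $b_r=0$;
\item for $1\le i\le r$,
\begin{gather}
X_i=u_ia_i^\tp-d_ib_i^\tp-d_{i-1}g_i^\tp,\label{eq:chain}\\
b_{i-1}=a_{i-1}u_i/d_i\quad\text{on }W_{i-1}.\label{eq:link}
\end{gather}
\end{itemize}
Let $D_i$ be the diagonal matrix with entries $D_i(t)=d_i(t)$ for $t\notin W_i$ and $D_i(t)=\eps\delta(t)/a_i(t)$ for $t\in W_i$. Then $D_0=I$, and as $\eps\to0$,
\[
D_i\to\diag(d_i),\qquad Y_i:=\eps\Delta D_i^{-1}\to\diag(a_i).
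\]
All limits in this section are locally uniform in the data, as the formulas show.

\begin{proposition}\label{prop:chain}
For every chain there are Toeplitz matrices $T_1,\dots,T_r$, depending continuously on the data and on small $\eps>0$, such that
\[
T_1\cdots T_rD_r^{-1}\longrightarrow E_1\cdots E_r.
\]
\end{proposition}

\begin{proof}
Let $N_i$ be the matrix with unit diagonal and $[\Omega,N_i]=-d_ib_i^\tp$, with $N_0=N_r=I$. The matrix $N_i-I$ is supported in the columns $W_i$ and vanishes in the rows $W_i$. So $N_i^{-1}=2I-N_i$, $X_iN_i^{-1}=X_i$, and $N_id_i=E_id_i=d_i$. Hence
\begin{equation}\label{eq:EN}
[\Omega,E_iN_i^{-1}]=X_i+d_ib_i^\tp=u_ia_i^\tp-d_{i-1}g_i^\tp.
\end{equation}
For $F_i=N_{i-1}E_iN_i^{-1}$ this gives
\[
[\Omega,F_i]=\hat u\,a_i^\tp-d_{i-1}\hat g^\tp,\qquad
\hat u=N_{i-1}u_i,\qquad \hat g^\tp=g_i^\tp+b_{i-1}^\tp E_iN_i^{-1},
\]
where $b_0=0$. On $W_{i-1}$ we have $\hat u=u_i$ and $\hat g=b_{i-1}$. On $W_i$ we have $\hat g=\hat ua_i/d_{i-1}$, because the commutator has zero diagonal. Elsewhere $\hat g=0$.

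Let $T_i=\eps L\Delta$, where $L$ is the Loewner matrix of $D_{i-1}^{-1}\hat u$ whose diagonal is chosen so that $D_{i-1}T_i$ and $F_iD_i$ have the same diagonal. For $t\ne l$,
\[
(t-l)(D_{i-1}T_iD_i^{-1})_{tl}=\hat u(t)Y_i(l)-D_{i-1}(t)\,\frac{\hat u(l)Y_i(l)}{D_{i-1}(l)}.
\]
The last fraction tends to $\hat g(l)$ in all three cases; for $l\in W_{i-1}$ this is \eqref{eq:link}. Thus $D_{i-1}T_iD_i^{-1}\to F_i$, and $F_1\cdots F_r=E_1\cdots E_r$.
\end{proof}

For singular matrices we need a version in which the rank is bounded before we pass to the limit.

\begin{proposition}\label{prop:singular}
Suppose that $1\le h<r$ and $g_{h+1}=0$, and allow $d_h$ to have zeros outside $S=S_h$. Then the $T_i$ can be chosen so that $T_1\cdots T_rD_r^{-1}=PQ$, where $P$ tends to the columns $S$ of $E_1\cdots E_h$ and $Q$ tends to the rows $S$ of $E_{h+1}\cdots E_r$.
\end{proposition}

\begin{proof}
Keep $T_i$ for $i\ne h+1$; these definitions do not involve $D_h^{-1}$. Put $\eta=-\delta u_{h+1}/d_{h+1}$ on $S$. For $l\in S$, define $v_l(l)=1$ and $v_l(t)=\eps\eta(l)/(t-l+\eps\eta(l))$ for $t\ne l$. Each $v_lv_l^\tp$ is Loewner, so
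\[
T_{h+1}=\sum_{l\in S}\frac{D_{h+1}(l)}{D_h(l)\delta(l)}\,v_lv_l^\tp\Delta
\]
is Toeplitz, and
\[
T_{h+1}D_{h+1}^{-1}=\sum_{l\in S}\frac{v_l}{D_h(l)}\Bigl(\frac{Y_{h+1}v_l}{Y_{h+1}(l)}\Bigr)^\tp.
\]
By \eqref{eq:link}, $D_hv_l/D_h(l)\to N_he_l$. By \eqref{eq:EN}, the row vector on the right tends to row $l$ of $E_{h+1}N_{h+1}^{-1}$. For $t\notin S$, column $t$ of $D_{h-1}T_h$ is $d_h(t)e_t+O(\eps)$, and $v_l(t)/D_h(l)$ is bounded. Hence $D_{h-1}T_hv_l/D_h(l)\to F_hN_he_l$, whether or not $d_h$ has extra zeros. Multiplying by the remaining factors gives the result.
\end{proof}

We now construct chains by Gauss--Jordan elimination. The \emph{elimination factors} of a matrix $G$ are defined by letting $E_i$ have the same columns $W_i$ as $(E_1\cdots E_{i-1})^{-1}G$. Then $E_1\cdots E_i$ agrees with $G$ in the columns $S_i$. Write $S=S_{i-1}$. In the rows $S$, the columns $W_i$ of $E_i$ equal $G_{S,S}^{-1}G_{S,W_i}$, and we call this the \emph{upper part}. In the other rows they are columns of the Schur complement of $G_{S,S}$, and we call this the \emph{lower part}.

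Suppose that $W_i=\{p,q\}$ is a conjugate pair. Working forward from $d_0=\one$, define $c_i$, supported on $W_i$, and $d_i$ by
\begin{equation}\label{eq:forward}
c_i(q)=\frac{d_{i-1}(p)}{(X_i)_{pq}},\qquad c_i(p)=\frac{d_{i-1}(q)}{(X_i)_{qp}},\qquad d_i=d_{i-1}-X_ic_i.
\end{equation}
Then $d_i$ vanishes on $W_i$. We need three conditions.
\begin{enumerate}
\item[(C1)] $E_i$ is defined and $(E_i)_{pq}(E_i)_{qp}\ne0$.
\item[(C2)] $d_i$ has no zero outside $W_i$.
\item[(C3)] If $i\ge2$, the $W_{i-1}\times W_i$ block of $X_i$ is nonsingular.
\end{enumerate}

The remaining vectors are found by working backward. The last window will be $\varnothing$ or $\{s\}$, and we take $b_r=g_r=0$ and
\begin{equation}\label{eq:last}
(d_r,a_r,u_r)=(\one,0,\Omega\one)\qquad\text{or}\qquad(d_r,a_r,u_r)=(\one-e_s,e_s,X_re_s),
\end{equation}
respectively. Suppose that $\alpha=u_{i+1}/d_{i+1}$ takes distinct values on $W_i=\{p,q\}$. Set
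\[
a_i(p)=\frac1{c_i(p)(\alpha(p)-\alpha(q))},\qquad a_i(q)=\frac1{c_i(q)(\alpha(q)-\alpha(p))},\qquad b_i=\alpha a_i.
\]
Then $a_i^\tp c_i=0$ and $b_i^\tp c_i=1$. Let $c_i'$, supported on $W_i$, satisfy $a_i^\tp c_i'=1$ and $b_i^\tp c_i'=0$. We get
\begin{equation}\label{eq:split}
X_i=(X_ic_i')a_i^\tp+(X_ic_i)b_i^\tp,
\end{equation}
which is \eqref{eq:chain} with $u_i=X_ic_i'$ and $g_i=-b_i$. On $W_{i-1}$ we have $u_i/d_i=-(X_ic_i')/(X_ic_i)$, and this takes distinct values by (C3). So the recursion continues and produces a chain.

There is a variant when the $W_i\times W_i$ block of $E_i$ is the identity. In place of \eqref{eq:forward} and (C1), we may take any $c_i$ with two nonzero entries and put $d_i=-X_ic_i$. The rest is unchanged, except that $g_i=0$.

\begin{theorem}\label{thm:generic}
Let $n=2k$ and let $W_1,\dots,W_k$ be the conjugate pairs. If $G$ satisfies \textup{(C1)--(C3)} for all $i\le k$, then $G$ is a product of $k+1$ Toeplitz matrices, which may be taken real if $G$ is real.
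\end{theorem}

\begin{proof}
Take $W_{k+1}=\varnothing$, so that $D_{k+1}=I$. The conditions hold near $G$, and the chain depends continuously on the matrix. Apply Proposition~\ref{prop:chain} and Lemma~\ref{lem:brouwer}.
\end{proof}

To illustrate, let $n=2$. The only condition is $G_{pq}G_{qp}\ne0$, and $a_1^\tp c_1=0$ says that $G\diag(a_1)^{-1}$ is symmetric, hence Loewner. For general even $n$, Lemma~\ref{lem:position} below shows that the conditions hold for some $G$, and therefore for a generic $G$.

\section{Toeplitz decomposition of arbitrary matrices}\label{sec:arbitrary}

We call $A$ \emph{exceptional} if $n$ is odd, $A$ is invertible, and $A^{-1}(x,x)=0$ identically.

\begin{theorem}\label{thm:upper}
Every $A\in\F^{n\times n}$ is a product of $k+2$ Toeplitz matrices over $\F$.
\end{theorem}

In this section we prove the theorem when $A\ne0$ is not exceptional. Order the conjugate pairs $W_1,\dots,W_k$ so that every $S_i$ is an arc. Let $r=k+1$, with $W_r=\varnothing$ for even $n$ and $W_r=\{s\}$ for odd $n$. Let $\cP_0$ be the $2k$-dimensional space of polynomials in $\cP$ that vanish on $W_r$. Put $\rho=\min(\rank A,2k)$ and $h=\lceil\rho/2\rceil$. If $A$ is singular and $2h<n$, fix a subspace $\cV\subseteq\ker A$, defined over $\F$, of codimension $2h$ in $\cP$.

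For generic $\omega$ we have $\cV+\cP_0=\cP$ whenever $\cV$ is defined, and in all cases
\begin{equation}\label{eq:indep}
\text{the functionals $f\mapsto(Af)(t)$, $t\in S$, are independent on $\cP_0$}
\end{equation}
for every arc $S\subseteq S_k$ with $|S|\le\rho$. Indeed, if $n$ is even or $A$ is singular, then $A\cP_0=A\cP$ and Lemma~\ref{lem:arc} applies. Otherwise \eqref{eq:indep} for $S=S_k$ says that $A^{-1}e_s\notin\cP_0$, i.e., $A^{-1}(s,s)\ne0$.

Choose generic $w_1,\dots,w_{2k}$ and $\lambda_1,\dots,\lambda_{2k}$, and let
\[
(Tf)(t)=\sum_{j=1}^{2k}\frac{f(w_j)}{\lambda_j(t-w_j)}.
\]
This is the Toeplitz matrix of a combination of the evaluations at the $w_j$. For even $n$ put $T^\flat=T_{r+1}=T$. For odd $n$, let $T^\flat$ be $T$ with row $s$ replaced by $e_s^\tp$, and let $T_{r+1}=T+(\eps\delta(s))^{-1}e_se_s^\tp$. In both cases $T_{r+1}$ is Toeplitz, $T^\flat$ is invertible, and
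\begin{equation}\label{eq:flat}
D_rT_{r+1}\to T^\flat.
\end{equation}
Let $G=A(T^\flat)^{-1}$. The inverse of a Cauchy matrix is a diagonal scaling of its transpose, so
\begin{equation}\label{eq:G}
Ge_l=\sum_{j=1}^{2k}\lambda_j\frac{\gamma(l)}{w_j-l}\,A\pi_j\qquad(l\in S_k).
\end{equation}
Here $\gamma(l)\ne0$, and $\pi_j\in\cP_0$ is nonzero and vanishes at all the $w$'s except $w_j$. Neither depends on $\lambda$.

If $m$ functionals are independent on $\cP_0$, then all $m\times m$ minors of their values on the $\pi_j$ are nonzero. This is because their common kernel has dimension $2k-m$, and so contains no nonzero polynomial vanishing at $2k-m$ generic points.

\begin{lemma}\label{lem:upper}
Let $P\in\C^{m\times(m+1)}$ and $Q\in\C^{(m+1)\times(m+2)}$ have all maximal minors nonzero. For generic diagonal $\Lambda$, the matrix $P\Lambda Q$ is row equivalent to a matrix $[\,I\ \ U\,]$, and the directions of the rows of $U$ form a generic point of $(\mathbb{P}^1)^m$.
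\end{lemma}

\begin{proof}
The kernels of $P$ and $Q$ are spanned by vectors without zero entries. Let $v$ span $\ker Q$. The line $\Lambda^{-1}\ker P$ is generic, so $\ker P\Lambda Q$ is a generic plane containing $v$. Hence $U$ is generic subject to $U_{j1}v_{m+1}+U_{j2}v_{m+2}=-v_j$ for each $j$. Each row therefore ranges independently over an affine line that misses the origin.
\end{proof}

\begin{lemma}\label{lem:position}
For generic $w$ and $\lambda$, the matrix $G$ satisfies \textup{(C1)--(C3)} for $i\le h$, except that $d_h$ may have zeros outside $S_h$ when $\rho$ is odd.
\end{lemma}

\begin{proof}
Write $W_i=\{p,q\}$ and $m=2i-2$. For (C3), set $\lambda_j=0$ for $j>m+1$ in \eqref{eq:G} and apply Lemma~\ref{lem:upper}.

For the other conditions let $\lambda_j=\eta^j$ with $\eta\to0$. Up to scale, there is one nonzero vector $v\in\spn(A\pi_1,\dots,A\pi_{m+1})$ that vanishes on $S_{i-1}$. By \eqref{eq:indep}, $v(p)v(q)\ne0$. The Cauchy--Binet formula shows that $G_{S_{i-1},S_{i-1}}$ is invertible for small $\eta$. With Cauchy's determinant it also gives, for $l\in W_i$ and a suitable scaling of $v$,
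\[
\lambda_{m+1}^{-1}(E_i)_{tl}\to\frac{v(t)\kappa(l)}{w_{m+1}-l}\quad(t\notin S_{i-1}),\qquad
(E_i)_{tl}\to\frac{\sigma(t)\kappa(l)}{t-l}\quad(t\in S_{i-1}),
\]
where $\kappa(l)=\gamma(l)\prod_{t\in S_{i-1}}(l-t)/\prod_{j\le m}(l-w_j)$ and $\sigma(t)\ne0$. This proves (C1).

Assume inductively that outside $S_{i-1}$ the vector $d_{i-1}$ tends to a vector $d$ without zeros, and that for $i\ge2$ this limit is symmetric in $w_m,\dots,w_{2k}$. For $t\notin S_i$, \eqref{eq:forward} gives
\begin{equation}\label{eq:conic}
d_i(t)\to d(t)-v(t)\Bigl(\frac{t-q}{p-q}\,\frac{d(p)}{v(p)}+\frac{t-p}{q-p}\,\frac{d(q)}{v(q)}\Bigr).
\end{equation}
This is symmetric in $w_{m+2},\dots,w_{2k}$. It vanishes exactly when $(v(p):v(q):v(t))$ lies on the smooth conic
\[
(p-q)d(t)\,v(p)v(q)+(q-t)d(p)\,v(q)v(t)+(t-p)d(q)\,v(t)v(p)=0.
\]

Suppose that $2i\le\rho$. The vectors in $\spn(A\pi_1,\dots,A\pi_{m+2})$ that vanish on $S_{i-1}$ form a plane, on which the coordinates $p,q$ are independent. If $i\ge2$, permuting $w_m,w_{m+1},w_{m+2}$ fixes the conic and produces three vectors $v$ in this plane. No two are proportional, since a combination of only $m$ of the $A\pi_j$ cannot vanish on $S_{i-1}$. A smooth conic does not contain three collinear points. So \eqref{eq:conic} is a nonzero rational function of $w$. If $i=1$, then $d=\one$, and varying $w_2$ moves the point along a line, with the same conclusion.

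Finally let $t\in S_{i-1}$. Inductively $d_{i-1}(t)=O(\lambda_{m-1}^{-1})$, so $\lambda_{m+1}d_i(t)$ tends to a nonzero multiple of
\[
\frac{d(p)}{v(p)}(w_{m+1}-q)-\frac{d(q)}{v(q)}(w_{m+1}-p).
\]
Exchanging $w_m$ and $w_{m+1}$ fixes $d$ and the direction of $v$, but changes $(w_{m+1}-q)/(w_{m+1}-p)$. So this expression is not identically zero either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for nonexceptional $A$]
If $n$ is even and $h=k$, apply Theorem~\ref{thm:generic} to $G=AT^{-1}$.

Suppose that $n$ is odd and $A$ is invertible, and put $f=A^{-1}e_s$. Then $E_rT^\flat f=e_s$, so off $s$ the column $E_re_s$ equals $-Tf/f(s)$. Thus
\begin{equation}\label{eq:end}
u_r(t)=-\frac1{f(s)}\sum_j\frac{f(w_j)}{\lambda_j}\,\frac{t-s}{t-w_j}.
\end{equation}
For generic parameters this takes distinct values on $W_k$, so the elimination factors of $G$ form a chain. The same holds for all matrices near $G$. By Proposition~\ref{prop:chain} and \eqref{eq:flat}, $T_1\cdots T_{r+1}(T^\flat)^{-1}$ tends to the given matrix, and Lemma~\ref{lem:brouwer} finishes this case.

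In the remaining cases $\cV$ is defined. Put $S=S_h$. Formula \eqref{eq:G} also holds with $A$ replaced by the quotient map $\cP\to\cP/\cV$, which is onto on $\cP_0$. It follows that $T^\flat\cV$ is the kernel of a matrix $[\,I\ \ U\,]$ with $I$ in the columns $S$. Hence $G=G_S[\,I\ \ U\,]$, where $G_S$ consists of the columns $S$ of $G$. Let $E_1,\dots,E_h$ be the elimination factors of $G$, which depend only on $G_S$.

For $i>h$, give $E_i$ the identity as its $W_i\times W_i$ block, and choose generic entries in its columns $W_i$ and rows outside $S\cup W_i$. Define the rest by
\[
(E_i)_{S,W_i}=U_{S,W_i}-\sum_{h<j<i}U_{S,W_j}(E_i)_{W_j,W_i}.
\]
Then the rows $S$ of $E_{h+1}\cdots E_r$ are $[\,I\ \ U\,]$. For $h<i\le k$ use the variant $d_i=-X_ic_i$ with generic $c_i$. By Lemma~\ref{lem:upper}, the rows of $U_{S,W_{h+1}}$ are nonzero and have generic directions. This gives (C3) for $i=h+1$, and (C2) in the rows $S$ for all these $i$. The other instances of (C2) and (C3) involve only freely chosen entries. If $h<k$, the vector $u_r$ separates $W_k$, by \eqref{eq:last} and the free choice of entries. If $h=k$, it does so by \eqref{eq:end}, with $f$ spanning $\cV$.

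Proposition~\ref{prop:singular} and \eqref{eq:flat} now give $T_1\cdots T_{r+1}(T^\flat)^{-1}=P_\eps[\,I\ \ U_\eps\,]$ with $(P_\eps,U_\eps)\to(G_S,U)$, after the columns $S$ of the right factor are normalized. Hold the free choices fixed and let $(G_S,U)$ vary in a small ball of pairs of matrices. Lemma~\ref{lem:brouwer} gives an exact decomposition.
\end{proof}

\section{Toeplitz decomposition of exceptional matrices}\label{sec:exceptional}

Let $A$ be exceptional; in particular it is not scalar. Now \eqref{eq:indep} fails for $S=S_k$. We will instead put the extra factor on the left, and take it nearly diagonal for a second set of nodes.

Write $A_x(y)=A(x,y)$. For $x\ne0$, the polynomials $A_{\theta^jx}$, $0\le j<n$, form a basis of $\cP$. For generic $x$, the coefficients of $1$ and $y^{n-1}$ in $A_x$ are nonzero. We call $A$ a \emph{rotation} if $A_x=cK_{\vartheta x}$ for a constant $c$ and some $\vartheta\ne1$ with $\vartheta^n=1$. In the original basis, this means $A=c\diag(1,\vartheta,\dots,\vartheta^{n-1})$.

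\begin{lemma}\label{lem:rotation}
Let $\gamma$ be a primitive $n$th root of unity. Suppose that for generic $x$ and $\varphi$ there are polynomials $L,L'$ of degree at most one, not both zero, with
\[
L'A_{\gamma x}\equiv LA_x\pmod{y^n-\varphi}.
\]
If $n=3$, suppose also that $L'=y-\gamma x$. Then $A$ is a rotation.
\end{lemma}

\begin{proof}
First suppose that $A_x,yA_x,A_{\gamma x},yA_{\gamma x}$ are dependent for generic $x$. Then $A_{\gamma x}=A_xL_x/L'_x$ for polynomials $L_x,L_x'$ of degree at most one. Iterating, the basis $A_{\gamma^jx}$ lies in $A_x\cP/\Pi$, where $\Pi=\prod_{j=0}^{n-2}L'_{\gamma^jx}$. So $\Pi\cP=A_x\cP$ and $A_x\propto\Pi$. If $\xi$ is the root of $L'_x$, then $AK_\xi$ vanishes at $\gamma^{-j}x$ for $0\le j\le n-2$, so $AK_\xi\propto K_{\gamma x}$. As $A$ is exceptional, $K_\xi(\gamma x)=0$. Thus $\xi=\vartheta\gamma x$ with $\vartheta^n=1\ne\vartheta$, and $A_x\propto K_{\vartheta x}$.

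Now suppose that the four polynomials are independent. Their span contains $y^n-\varphi$ for generic $\varphi$, and hence contains $1$ and $y^n$. We claim that $A_x\propto K_\xi$ for some $\xi$. If $n=3$, the span of $A_x$, $yA_x$, $(y-\gamma x)A_{\gamma x}$ already contains $1$ and $y^n$. So some linear multiple of $A_x$ lies in $\spn(1,y^n)$, which proves the claim. If $n\ge5$, Cramer's rule gives a nonzero $Q_x$ of degree at most two with
\[
Q_xA_x,\ Q_xA_{\gamma x}\in\spn(1,y,y^n,y^{n+1}).
\]
This is a three-term recurrence for the coefficients, with a two-dimensional solution space. Since $A_x,A_{\gamma x},A_{\gamma^2x}$ are independent, $Q_x$ and $Q_{\gamma x}$ are not proportional. The coefficients of $A_{\gamma x}$ satisfy both recurrences, so they form a geometric progression. This proves the claim.

It follows that $(Af)(x)\propto f(\xi)$ for all $f\in\cP$. Taking $f=A^{-1}K_\xi$ gives $K_\xi(x)=0$, so again $A_x\propto K_{\vartheta x}$. In both cases, the factor of proportionality is constant by the degree bound in $x$.
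\end{proof}

Let $\omega$ and $\zeta_0$ be generic real numbers, and let $\zeta_1,\dots,\zeta_{2k}$ be the other roots of $x^n=\zeta_0^n$. Consider the matrix $\mathsf A$ with entries $\mathsf A_{jl}=(Ae_l)(\zeta_j)=\delta(l)A(\zeta_j,l)$. By Lemma~\ref{lem:arc}, every minor of $\mathsf A$ whose rows form an arc is nonzero. Let $M^{(i)}$ be the Schur complement of the block with rows $0,\dots,2i-2$ and columns $\omega\theta^j$, $|j|<i$.

\begin{lemma}\label{lem:order}
The $\zeta_j$ can be ordered so that each set $\{\zeta_0,\dots,\zeta_j\}$ is an arc and, for $1\le i\le k$,
\begin{equation}\label{eq:noncauchy}
\det\bigl((\zeta_j-l)M^{(i)}_{jl}\bigr)_{j\in\{2i-1,2i\},\;l=\omega\theta^{\pm i}}\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_m(x,y)=\det(A(x\theta^j,y\theta^{j'}))_{0\le j,j'<m}$. For the identity matrix, Cauchy's formula gives the corresponding polynomial
\[
\tau^0_m\propto(xy)^{m(m-1)/2}(x^n-y^n)^m\Big/\prod_{0\le j,j'<m}(x\theta^j-y\theta^{j'}).
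\]
Put $R_m=\tau_m/\tau_m^0\ne0$, and note that $R_n$ is constant. We use two facts.

(i) \emph{If $R_m(\theta x,y)/R_m(x,y)$ is invariant under $y\mapsto\theta y$, then $R_m$ is constant.} The orders of $R_m$ along the lines $x=\theta^jy$ form a periodic sequence with zero second difference, so they are equal. They are nonnegative, because $\tau_m^0$ does not vanish on $x=y$. Also $(xy)^{m(m-1)/2}$ divides $\tau_m$. Hence $\tau^0_m$ divides $\tau_m$. But $\tau_m$ has degree at most $(n-1)+\dots+(n-m)$ in each variable, and this is the degree of $\tau_m^0$.

(ii) \emph{$R_m$ and $R_{m+1}$ are not both constant.} Otherwise the Desnanot--Jacobi identity
\[
\tau_{m+1}(x,y)\tau_{m-1}(\theta x,\theta y)=\tau_m(x,y)\tau_m(\theta x,\theta y)-\tau_m(\theta x,y)\tau_m(x,\theta y)
\]
shows in turn that $R_{m-1},\dots,R_1$ are constant, so that $A$ is scalar.

Now let $m=2i$. Write the rows already chosen as $x\theta,\dots,x\theta^{m-1}$ and the columns already used as $y\theta,\dots,y\theta^{m-1}$, and index rows and columns by these exponents. The new columns are $0$ and $m$. We show that one of the row pairs $\{0,m\}$ and $\{m,m+1\}$ works. Let $Q$ be the entrywise quotient of $M^{(i)}$ by the same Schur complement for $A=I$. The latter is a diagonal scaling of a Cauchy matrix, so \eqref{eq:noncauchy} says that the relevant $2\times2$ minor of $Q$ is nonzero.

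Put $R=R_{m-1}(\theta x,\theta y)$. The entries of $RQ$ in rows and columns $\{0,m\}$ are $R_m(x,y)$, $R_m(x,\theta y)$, $R_m(\theta x,y)$, $R_m(\theta x,\theta y)$. If the first pair fails identically, then $R_m$ is constant by (i). By (ii), $m\ne n-1$, so row $m+1$ is a further node. Write $RQ_{m+1,0}=B(x,y)$; then $RQ_{m+1,m}=B(x,\theta y)$. If the second pair also fails, then $B$ is invariant under $y\mapsto\theta y$. Taking the determinant of $M^{(i)}$ on each of the two pairs then gives
\[
R_{m+1}(x,y)=R_m^2/R,\qquad R_{m+1}(\theta x,y)=R_mB/R.
\]
By (i), $R_{m+1}$ is constant, which contradicts (ii).
\end{proof}

Fix this order. In the rest of this section,
\[
p=\omega\theta,\quad q=\omega\theta^{-1},\quad W_1=\{s,p,q\},\quad W_i=\{\omega\theta^{\pm i}\}\ \ (2\le i\le k),\quad W_{k+1}=\varnothing.
\]
Put $\varrho(l)=\mathsf A_{0l}/\mathsf A_{0s}$ and $M_{jl}=\mathsf A_{jl}-\varrho(l)\mathsf A_{js}$. Given $\lambda\in\C^{2k}$, define $G$ by
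\[
G_{sl}=\varrho(l),\qquad G_{tl}=\sum_{j=1}^{2k}\frac{\lambda_jM_{jl}}{t-\zeta_j}\quad(t\ne s).
\]
Let $G_1,\dots,G_k$ be its elimination factors. Let $X'$ have entries $(t-l)G_{tl}$ for $t\ne s$ and $l\in\{p,q\}$. Define $c_1$ and $d_1$ by \eqref{eq:forward} using $X'$, and set $d_1(s)=0$. For $i\ge2$, run the recursions of Section~\ref{sec:generic} on the $G_i$.

We impose one linear condition on $\lambda$, namely
\begin{equation}\label{eq:hyper}
\frac{G_{pq}}{\varrho(q)(q-s)}=\frac{G_{qp}}{\varrho(p)(p-s)}.
\end{equation}
It is defined over $\R$. Since $M_{jl}/(\varrho(l)(l-s))=\mathsf A_{0s}\,(A_{\zeta_j}/A_{\zeta_0})[l,s]$, it can be written
\[
\sum_j\lambda_j'H_j=0,\qquad \lambda_j'=\frac{\lambda_j}{(p-\zeta_j)(q-\zeta_j)},\qquad H_j=\Bigl(\frac{(y-\zeta_j)A_{\zeta_j}}{A_{\zeta_0}}\Bigr)[s,p,q].
\]

\begin{lemma}\label{lem:position2}
We have $H_1H_2\ne0$. For generic $\lambda$ satisfying \eqref{eq:hyper}, we have $G_{pq}G_{qp}\ne0$, condition \textup{(C1)} holds for $2\le i\le k$, \textup{(C2)} holds for $1\le i\le k$, and \textup{(C3)} holds for $3\le i\le k$. Moreover, $\alpha=u_2/d_2$ satisfies
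\[
\Theta:=\bigl((t-\zeta_0)\alpha(t)\bigr)[s,p,q]\ne0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the hyperplane.} Let $\nu(y)=(y-s)(y-p)(y-q)$. If $A$ is a rotation, put $\xi_j=\vartheta\zeta_j$. Then $A_{\zeta_j}/A_{\zeta_0}=(y-\xi_0)/(y-\xi_j)$ on the nodes, so
\begin{equation}\label{eq:H}
H_j=-(\xi_j-\zeta_j)(\xi_j-\xi_0)/\nu(\xi_j)\ne0.
\end{equation}
In general, $\zeta_1/\zeta_0$ and $\zeta_2/\zeta_0$ lie in $\{\theta^{\pm1},\theta^2\}$, and so are primitive. Suppose that $H_j$ vanishes identically in $(\omega,\zeta_0)$ for $j=1$ or $2$. Replacing $\omega$ by its multiples by powers of $\theta$, we see that $(y-\zeta_j)A_{\zeta_j}/A_{\zeta_0}$ is affine on the nodes. By Lemma~\ref{lem:rotation}, $A$ is a rotation, contradicting \eqref{eq:H}.

\emph{Step 2: conditions \textup{(C1)} and \textup{(C2)}.} For $i\ge2$, let $(\lambda_{2i-1},\lambda_{2i})$ be $\eta^{i-1}$ times a generic pair. Keep \eqref{eq:hyper} and let $\eta\to0$, with $(\lambda_1,\lambda_2)$ tending to a nonzero solution of $\lambda_1'H_1+\lambda_2'H_2=0$. Put
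\[
\chi_i(t)=\prod_{l\in S_i\setminus\{s\}}(t-l)\Big/\prod_{j=1}^{2i}(t-\zeta_j).
\]
By the Cauchy--Binet formula, the $G_i$ are defined and invertible. For $l=\omega\theta^{\pm i}$ and $t\notin S_{i-1}\cup\{s\}$,
\[
\eta^{1-i}(G_i)_{tl}\to\chi_{i-1}(t)\sum_{j=2i-1}^{2i}\frac{\tilde\lambda_jM^{(i)}_{jl}}{t-\zeta_j},\qquad
\tilde\lambda_j=\lim\frac{\eta^{1-i}\lambda_j}{\chi_{i-1}(\zeta_j)}\ne0.
\]
By \eqref{eq:noncauchy}, the two off-diagonal entries in (C1) are independent linear forms in $(\tilde\lambda_{2i-1},\tilde\lambda_{2i})$ in this limit. So they are generic for $i\ge2$. For $i=1$ they are not both zero, and hence both are nonzero by \eqref{eq:hyper}.

Suppose that $d_{i-1}$ tends to a nonzero multiple of $\chi_{i-1}$ outside $S_{i-1}\cup\{s\}$. Then $\eta^{i-1}c_i$ has a nonzero limit $c$, whose direction is generic if $i\ge2$. The limit of $d_i/\chi_{i-1}$ is given by a rational function of $t$ that is finite at infinity, vanishes at $\omega\theta^{\pm i}$, and has at most simple poles at $\zeta_{2i-1},\zeta_{2i}$. Its residues $-\tilde\lambda_j\sum_l(\zeta_j-l)M^{(i)}_{jl}c(l)$ are not both zero, by \eqref{eq:noncauchy}. So $d_i$ tends to a nonzero multiple of $\chi_i$ outside $S_i$.

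For $i\ge2$, the rows $S_{i-1}$ of $G$ span a space that tends to the span of rows $0,\dots,2i-2$ of $\mathsf A$. So the entries of the upper part of $G_i$ tend to ratios of nonzero minors of $\mathsf A$, which do not depend on $\lambda$. As $c$ is generic, $\eta^{i-1}d_i(t)$ has a nonzero limit for $t\in S_{i-1}$.

\emph{Step 3: condition \textup{(C3)}.} Let $\lambda_1,\lambda_2\to\infty$ subject to \eqref{eq:hyper}, with the other $\lambda_j$ fixed and arbitrary. The Schur complement of $G_{W_1,W_1}$ tends to a scaled Cauchy matrix times $\diag(\lambda_3,\dots,\lambda_{2k})M^{(2)}$. For $i\ge3$, condition (C3) depends only on this complement. It follows from Lemma~\ref{lem:upper} on setting $\lambda_j=0$ for $j\ge2i$.

\emph{Step 4: $\Theta\ne0$ unless $A$ is a rotation.} If $n=3$, then $\alpha(t)=t$ by \eqref{eq:last}, and $\Theta=1$. Let $n\ge5$. On $W_1$ we have $\alpha=-(X_2c_2')/(X_2c_2)$. Replacing $c_2'$ by any vector not parallel to $c_2$ does not affect whether $\Theta$ vanishes. In the limit of Step 2, the $W_1\times W_2$ block of $X_2$ has nonzero rows and the direction of $c_2$ is free. If this block has rank two, some row is proportional to neither of the others. Then $\Theta$ has a pole as a function of $c_2$, and so is nonzero.

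Suppose that the block has rank one identically in $(\omega,\zeta_0)$. Then the upper part of $G_2$ tends to a matrix $(\sigma(t)\kappa(l)/(t-l))$. This says that on any arc of five nodes, any three consecutive $A_\zeta$ span the space of polynomials of degree at most two times some nowhere zero vector. On four nodes, that space determines the vector up to scale. So overlapping arcs are compatible, and the same description holds on all $n$ nodes.

For four consecutive $A_\zeta$, say $f_1,\dots,f_4$, we thus have on the nodes
\[
(f_1,f_2,f_3)=v\,(Q_1,Q_2,Q_3),\qquad (f_2,f_3,f_4)=v'(Q_2',Q_3',Q_4'),
\]
with all $Q_j,Q'_j$ of degree at most two. As $n\ge5$, $Q_2Q_3'=Q_3Q_2'$ identically. If $Q_2/Q_3$ had degree two, then $v\propto v'$, and the four $f_j$ would be dependent. So it has degree at most one, and $A$ is a rotation by Lemma~\ref{lem:rotation}.

\emph{Step 5: $\Theta\ne0$ for a rotation, $n\ge5$.} Take $\lambda_j=0$ for $j>3$, and define $\lambda_1,\lambda_2,\lambda_3$ in terms of a generic parameter $z$ by
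\[
\lambda_j'H_j=(\zeta_j-z)\beta_j,\qquad \beta_j=\prod_{j'\in\{1,2,3\}\setminus\{j\}}(\zeta_j-\zeta_{j'})^{-1}.
\]
This satisfies \eqref{eq:hyper}, and $c_1$ and $G_2$ are defined, as one sees at $z=\zeta_3$. Put
\[
\chi(t)=\frac{(t-p)(t-q)}{\prod_{j=1}^3(t-\zeta_j)},\qquad v(l)=\frac{\delta(l)}{\prod_{j=0}^3(l-\xi_j)}.
\]
The residues of $d_1(t)$ at the $\zeta_j$ are proportional to $\lambda_jH_j$, so $d_1(t)\propto(t-z)\chi(t)$ for $t\ne s$. The lower part of $G_2$ has rank one, with entries proportional to $\chi(t)v(l)\nu(l)$. Since $d_2$ vanishes on $W_2$, we get
\begin{equation}\label{eq:z}
\sum_{l\in W_2}c_2(l)v(l)\nu(l)(t-l)\propto t-z
\end{equation}
as polynomials in $t$.

The rows $W_1$ of $G$ span the vectors $\delta(l)\sum_{j=0}^3x_j/(l-\xi_j)$ with $\sum_{j=1}^3\beta_jx_j/\lambda_j'=0$. By partial fractions and \eqref{eq:H}, these are the vectors $vF$ with $\deg F\le3$ and
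\[
\Bigl(\frac{yF(y)}{(y-\vartheta z)\nu(y)}\Bigr)[\xi_1,\xi_2,\xi_3]=0.
\]
Row $t\in W_1$ of the upper part of $G_2$ comes from the solution $F=\nu(y)(y-t^*)/(y-t)$, and the last equation shows that $t^*\to t$ as $z\to0$. Row $t$ of $X_2$ is therefore proportional to $(v(l)\nu(l)(t^*-l))_{l\in W_2}$. By \eqref{eq:z}, $\alpha(t)$ is a nonconstant affine function of $1/(t^*-z)$. Finally,
\[
\Bigl(\frac{t-\zeta_0}{t^*-z}\Bigr)[s,p,q]\to-\frac{\zeta_0}{spq}\ne0\qquad\text{as }z\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for exceptional $A$]
Choose $\lambda$ as in Lemma~\ref{lem:position2}, with no zero entry. Put $v_j(t)=1/(t-\zeta_j)$, so that $v_j\propto K_{\zeta_j}$. For $t\ne s$ put
\[
\mu(t)=\frac{t-\zeta_0}{t-s},\qquad(\partial f)(t)=\bigl((y-\zeta_0)f\bigr)[t,s].
\]
Then $\partial v_0=0$, $\partial v_j\propto v_j$ for $j\ge1$, and $\partial f=\mu f$ if $f(s)=0$.

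Write each $f\in\cP$ as $\beta Ae_s+f_0$ with $f_0(\zeta_0)=0$. Let $\Psi f$ be the vector equal to $\beta$ at $s$ and to $\sum_{j\ge1}\lambda_jf_0(\zeta_j)v_j$ elsewhere. Then $\Psi$ is invertible and $\Psi A=G$. There is a matrix $C$, diagonal in the basis $v_0,\dots,v_{2k}$, such that
\[
Cv_0=0,\qquad\Psi Cf=(0,\partial f)\quad\text{for all }f.
\]
It is Toeplitz, by Lemma~\ref{lem:loewner} for the nodes $\zeta_j$.

Let $\Lambda_i$ be diagonal with entries $1$ on $S_i$ and $\mu$ elsewhere. For $2\le i\le k$ put $E_i=\Lambda_{i-1}^{-1}G_i\Lambda_i$. The recursion \eqref{eq:forward} for the $E_i$, started from $\hat d_1=\Lambda_1^{-1}d_1$, gives the vectors $\Lambda_i^{-1}d_i$. So (C1)--(C3) and $\Theta\ne0$ are preserved. We have
\[
A=BE_2\cdots E_k,\qquad B=\Psi^{-1}G_1\Lambda_1,
\]
where $Be_l=Ae_l$ for $l\in W_1$, and $Be_l=Ce_l$ otherwise. It remains to express $B$ through a first member $E_1$ of the chain.

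On $W_1$ put $a_1(l)=\kappa\varrho(l)(l-\zeta_0)$ and $b_1=\alpha a_1$, with $\kappa\ne0$ to be chosen. On $\{p,q\}$ put $a'=a_1/\mu$ and $b'=(\alpha-\alpha(s))a_1$. Condition \eqref{eq:hyper} says that $a'^\tp c_1=0$, and then $b'^\tp c_1=a'(p)c_1(p)(p-q)\Theta$. Choose $\kappa$ so that this equals $1$. As in \eqref{eq:split}, there is a vector $u'$ with $X'=u'a'^\tp+(\one-d_1)b'^\tp$. Since $X'_{ll}=0$, this reads
\begin{equation}\label{eq:first}
(t-l)G_{tl}=a'(l)\bigl(u'(t)-u'(l)\bigr)-d_1(t)b'(l)\qquad(t\ne s,\ l\in\{p,q\}).
\end{equation}

Let $u=u'/\mu^2$, and set $u(s)=b'(s)=0$. Let $L$ be a Loewner matrix of $u$ with $L_{ss}=0$, and define
\[
(E_1)_{tl}=L_{tl}a_1(l)-\frac{\hat d_1(t)b'(l)}{t-l}\qquad(l\in W_1),
\]
where the last term is zero for $t\in W_1$. This satisfies \eqref{eq:chain} with $u_1=u+\alpha(s)\hat d_1$ and $g_1=ua_1$. So $E_1,\dots,E_k,I$ is a chain.

Let $l\in\{p,q\}$ and $f=E_1(e_l-\varrho(l)e_s)$. For any vector $w$ with $w(s)=0$, one checks that
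\[
\frac{(t-\zeta_0)w[t,l]-(s-\zeta_0)w[s,l]}{t-s}=(\mu w)[t,l]\qquad(t,l,s\text{ distinct}).
\]
Used with $t$ and $l$ exchanged, this gives $f(t)=a'(l)(\mu u)[t,l]-\hat d_1(t)b'(l)/(t-l)$ for $t\ne l,s$. The formula also holds at $t=s$ if we set $(\mu u)(s)=0$. A second use of the identity, with \eqref{eq:first}, gives $(\partial f)(t)=G_{tl}$ for $t\ne l,s$. Choose $L_{ll}$ so that this also holds for $t=l$. Then $Cf=A(e_l-\varrho(l)e_s)$. Therefore
\[
B=CE_1+x\,(v_0a_1)^\tp,\qquad x=\kappa^{-1}(Ae_s-CE_1e_s).
\]

Let $T_1,\dots,T_{k+1}$ be given by Proposition~\ref{prop:chain}. The matrices
\[
T_0=C+\eps\diag(x/v_0),\qquad T_1'=T_1+v_0v_0^\tp\Delta
\]
are Toeplitz, and $T_0v_0=\eps x$. Hence
\[
T_0T_1'D_1^{-1}=T_0T_1D_1^{-1}+xv_0^\tp Y_1\longrightarrow CE_1N_1^{-1}+x(v_0a_1)^\tp=BN_1^{-1},
\]
and so $T_0T_1'T_2\cdots T_{k+1}\to A$.

Now let $A$ vary among all nearby matrices over $\F$. The hyperplane \eqref{eq:hyper} varies continuously because $H_1\ne0$, so $\lambda$ can be chosen continuously on it. The other conditions used in the construction are open. Lemma~\ref{lem:brouwer} gives an exact decomposition into $k+2$ factors.
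\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bounds are Theorem~\ref{thm:upper}. For odd $n$, the lower bound is Theorem~\ref{thm:lower} with $\gamma=2$. For even $n$, it is the dimension count $r(2n-1)\ge n^2$ of \cite{YL}. The generic statement follows from Theorem~\ref{thm:generic} and Lemma~\ref{lem:position} with $A=I$.
\end{proof}

\section{Hankel decomposition and the even case}

\begin{corollary}
The Main Theorem also holds with Hankel factors in place of Toeplitz factors.
\end{corollary}

\begin{proof}
Return to the original basis, and let $J$ be the matrix that reverses the coordinates. Hankel matrices are the matrices $JT$ with $T$ Toeplitz, and $JTJ$ is Toeplitz. So $A$ is a product of $r$ Hankel matrices if and only if $J^rA$ is a product of $r$ Toeplitz matrices.
\end{proof}

The conjecture of Ye and Lim is now open only for even $n\ge4$, where the question is whether $r_n$ equals $n/2+1$ or $n/2+2$. The proof of Theorem~\ref{thm:lower} does not apply there, since it uses $2k<n$. Theorem~\ref{thm:generic} shows that a counterexample would have to violate one of (C1)--(C3) for every choice of $\omega$ and every order of the conjugate pairs.

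\end{document}
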